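\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
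\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem{principle}[equation]{Principle}
\newtheorem{pg}[equation]{}

\begin{document}

\title{Splitting, cancellation and generation over a non-affine base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Serre's splitting theorem, Bass's cancellation theorem and Forster's bound on the number of generators to modules that are pulled back from an arbitrary Noetherian scheme $X$. The bounds are the classical ones, computed on $X$, and they hold on every affine scheme mapping to $X$, whatever its dimension. Motivic homotopy theory gives such bounds for vector bundles on smooth varieties. Here $X$ may be singular, of mixed characteristic, or non-separated, and the bound on generators applies to all coherent modules. We also extend the splitting and cancellation theorems for Laurent polynomial rings to fibrations over a non-affine base, which include all Jouanolou devices.
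\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Three classical theorems describe modules of large rank over a commutative Noetherian ring of dimension $d$. A projective module of rank greater than $d$ has a free summand (Serre \cite{Serre}), and it is determined by its class in $K_0$ (Bass \cite{Bass}). A module that is locally generated by $n$ elements is generated by $n+d$ elements (Forster \cite{Forster}; see also \cite{Swan,EE}). All three fail on the projective line.

The corresponding theorems of topology hold on every CW complex of dimension $d$, and hence for every bundle that is pulled back from one. In algebraic geometry there is an obvious candidate for such a statement. Many affine schemes map naturally to non-affine schemes of much smaller dimension, and their interesting modules come from below. For example, the scheme of idempotent matrices of given size and rank maps to a Grassmannian of half its relative dimension.

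\begin{question}\label{q:main}
Let $X$ be a Noetherian scheme and let $f\colon\Spec R\to X$ be a morphism. Do the theorems of Serre, Bass and Forster hold for modules pulled back along $f$, with dimensions measured on $X$?
\end{question}

For vector bundles on a smooth variety over a perfect field, the answer is known to be yes. One replaces $X$ by a Jouanolou device and applies obstruction theory in the motivic homotopy category, using Morel's connectivity theorem and the affine representability of vector bundles \cite{Morel,Schlichting,AHW}. For Forster's bound this is carried out by Asok--Opie--Shin--Syed \cite{AOSS}. Representability rests on the homotopy invariance of vector bundles, which already fails for line bundles on a cuspidal curve. The need for a base field is also a real restriction: First--Lee--May--Spirovski \cite{FLMS} apply \cite{AOSS} to Grassmannians, and for rings that contain no field they fall back on Forster's theorem and lose a factor of two.

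We answer Question \ref{q:main} in general. For a coherent $\mc O_X$-module $\mc M$ and a point $x\in X$, write $\mu_x(\mc M)=\dim_{\kappa(x)}\mc M\otimes\kappa(x)$, and define the \emph{Forster number}
\[
b(\mc M)=\max_{x\in\Supp\mc M}\bigl(\mu_x(\mc M)+\dim\overline{\{x\}}\bigr),\qquad b(0)=0 .
\]
We write $K_0(X)$ for the Grothendieck group of the exact category of vector bundles.

\begin{theorem}\label{thm:main}
Let $X$ be a Noetherian scheme of finite dimension $d$, let $R$ be a commutative ring, and let $f\colon\Spec R\to X$ be a morphism.
\begin{enumerate}
\item[(i)] If $\mc E$ is a vector bundle of rank $n>d$ on $X$, then $f^*\mc E$ has a direct summand isomorphic to $R$.
\item[(ii)] If $\mc E$ and $\mc E'$ are vector bundles of rank $n>d$ with the same class in $K_0(X)$, then $f^*\mc E\simeq f^*\mc E'$.
\item[(iii)] If $\mc M$ is a coherent $\mc O_X$-module, then $f^*\mc M$ is generated by $b(\mc M)$ elements.
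\end{enumerate}
\end{theorem}

Taking $f$ to be the identity recovers the classical statements. There is no hypothesis on $R$ or $f$, and $X$ need not be separated or carry an ample family of line bundles. The bounds in (i) and (iii) are attained on every projective variety (Example \ref{ex:sharp}). We know of no earlier treatment of Question \ref{q:main} for singular $X$, or for modules that are not locally free.

The classical theorems have also been extended in another direction. For polynomial and Laurent polynomial rings over a Noetherian ring $A$, splitting and cancellation hold for \emph{all} projective modules of rank greater than $\dim A$, whether or not they come from $A$. This is the work of Plumstead \cite{Plumstead}, Bhatwadekar--Roy \cite{BR}, Bhatwadekar--Lindel--Rao \cite{BLR}, Rao \cite{Rao} and Lindel \cite{Lindel}. Call a morphism $Y\to X$ a \emph{Laurent fibration} if $X$ is covered by open sets $U$ over which $Y$ is isomorphic to $U\times\A^m\times\G_m^{l}$, for some $m,l\ge0$. No condition is placed on the transition maps. Torsors under vector bundles and under split tori are examples.

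\begin{theorem}\label{thm:laurent}
Let $X$ be a Noetherian scheme of dimension at most $d$, let $\pi\colon Y\to X$ be a Laurent fibration, and let $f\colon\Spec R\to Y$ be a morphism. Let $\mc E$ and $\mc E'$ be vector bundles of rank $n>d$ on $Y$.
\begin{enumerate}
\item[(i)] If $n\ge3$, then $f^*\mc E$ has a direct summand isomorphic to $R$.
\item[(ii)] If $\mc E\oplus\pi^*\mc W\simeq\mc E'\oplus\pi^*\mc W$ for a vector bundle $\mc W$ on $X$, then $f^*\mc E\simeq f^*\mc E'$.
\end{enumerate}
\end{theorem}

When $Y$ is affine, this is a statement about all projective modules over its coordinate ring. It applies to Jouanolou devices, to the quadrics $\sum x_iy_i=1$, and to general linear groups over any Noetherian base of finite dimension (Corollary \ref{cor:rings}).

All of these results concern the existence or uniqueness of a surjection from a vector bundle onto a coherent module. We organize such surjections into a simplicial set. Its simplices are the polynomial families that are obtained from a constant surjection by a polynomial family of automorphisms. Allowing only these families is what removes the need for homotopy invariance: Quillen's patching lemma \cite{Quillen} then shows that the simplicial set satisfies Zariski descent over all rings. It can therefore be evaluated on $X$, where it may have points although no actual surjection exists, and any such point gives an actual surjection over $R$.

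To find a point we need to know that the stalks are highly connected. A sphere of dimension $i$ in the stalk at $x$ is a surjection over a ring of dimension $\dim\mc O_{X,x}+i$, so the classical theorems give an estimate that gets worse as $x$ specializes. This turns out to be enough.

\begin{principle}\label{principle}
At a point $x$, one can afford to lose $\dim\mc O_{X,x}$ degrees of connectivity, because only $\dim\overline{\{x\}}$ degrees are needed there.
\end{principle}

The precise form of this principle, Proposition \ref{prop:global}, is a Noetherian case of a theorem of Clausen--Mathew \cite[\S3]{CM}, which refines the work of Brown--Gersten \cite{BG}. Connectivity estimates shifted by the dimension of the base also occur in motivic homotopy theory; see Schmidt--Strunk \cite{SS} and Bouis--Kundu \cite{BK}. Our descent theorem is a higher homotopical form of Plumstead's patching of surjections \cite{Plumstead}, and it plays the role that the excision theorems of \cite{Schlichting,AHW} play for regular rings.

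\begin{pg}[Outline]
In Section \ref{sec:spaces} we define the space of surjections and prove that it satisfies Zariski descent. In Section \ref{sec:conn} we estimate its connectivity, first over rings and then over schemes. Section \ref{sec:main} contains the proofs of the two theorems, followed by applications, examples and questions. The appendix recalls two standard facts about polynomials.
\end{pg}

\section{Spaces of surjections}\label{sec:spaces}

\subsection{Terminology}

\begin{pg}
Rings are commutative. A vector bundle is a locally free module of finite rank. We use simplicial sets as models for spaces, and limits and colimits of spaces are homotopy limits and colimits unless they are called strict. For $n\ge0$, a space is \emph{$n$-connective} if it is nonempty and $\pi_i$ is trivial for all $i<n$. Thus a space is $(n+1)$-connective if and only if it is nonempty and the space of paths between any two of its points is $n$-connective.
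\end{pg}

\begin{pg}
For a ring $R$, put
\[
R[\Delta^n]=R[t_0,\dots,t_n]/(t_0+\dots+t_n-1),\qquad R[\partial\Delta^n]=R[\Delta^n]/(t_0t_1\cdots t_n).
\]
The rings $R[\Delta^n]$ form a simplicial ring. For an $R$-module $L$ we write $L[\Delta^n]=L\otimes_RR[\Delta^n]$, and similarly for $\partial\Delta^n$. A vertex $v$ of $\Delta^n$ identifies $R[\Delta^n]$ with a polynomial ring in which $v$ is the origin. If $R$ is Noetherian, then $\dim R[\partial\Delta^{i+1}]=\dim R+i$, since its spectrum is a finite union of closed subschemes isomorphic to $\A^i_R$.
\end{pg}

\begin{pg}\label{pg:fib}
We will recognize Kan fibrations as follows. If the base change of a map of simplicial sets along a degreewise surjective map is a Kan fibration, then the map itself is a Kan fibration. Indeed, any horn lifting problem can be transferred to the base change by lifting the given simplex of the target.
\end{pg}

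\subsection{Extended surjections}

Let $R$ be a ring, let $E$ be a finitely generated projective $R$-module, and let $M$ be a finitely generated $R$-module. For an $R$-algebra $R'$, a subscript $R'$ denotes base change.

\begin{definition}
A surjection $\varphi\colon E_{R'}[\Delta^n]\to M_{R'}[\Delta^n]$ of $R'[\Delta^n]$-modules is \emph{extended} if $\varphi=\varphi_0\circ g$ for a surjection $\varphi_0\colon E_{R'}\to M_{R'}$ and an automorphism $g$ of $E_{R'}[\Delta^n]$. The extended surjections are the $n$-simplices of a simplicial set $\Sur(R')$, which is functorial in $R'$. We write $G(R')$ for the simplicial group $\Aut(E_{R'}[\Delta^\bullet])$. It acts on $\Sur(R')$ on the right.
\end{definition}

\begin{pg}\label{pg:basic}
The vertices of $\Sur(R')$ are all the surjections $E_{R'}\to M_{R'}$. If $\varphi$ is an extended surjection and $v$ is a vertex, then $\varphi=\varphi(v)\circ g$ for some $g$ with $g(v)=1$. The functor $\Sur$ commutes with filtered colimits of $R$-algebras, and $\Sur(R')$ is a point if $M_{R'}=0$.
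\end{pg}

\begin{lemma}\label{lem:kan}
The simplicial set $\Sur(R)$ is a Kan complex, and the map
\[
\alpha\colon\Sur(R)\times G(R)\to\Sur(R)\times\Sur(R),\qquad(\varphi,g)\mapsto(\varphi,\varphi g)
\]
is a Kan fibration. Two vertices in the same component of $\Sur(R)$ differ by an automorphism of $E$.
\end{lemma}

\begin{proof}
Write $G=G(R)$. Evaluation at a vertex shows that $\Sur(R)$ is the disjoint union of the orbits $\varphi_0G$, where $\varphi_0$ runs over representatives of the $\Aut(E)$-orbits of surjections $E\to M$. This gives the last assertion. Each orbit has the form $H\backslash G$ for a simplicial subgroup $H$, so it is a Kan complex. Over a product of two different orbits, the source of $\alpha$ is empty. Over $H\backslash G\times H\backslash G$, the base change of $\alpha$ to $G\times G$ is
\[
\{(a,b,g):agb^{-1}\in H\}\simeq G\times G\times H\to G\times G.
\]
This is a Kan fibration, and we apply \ref{pg:fib}.
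\end{proof}

\subsection{Patching}

For an associative $R$-algebra $\mf a$, possibly without unit, let $Q(\mf a)$ be the kernel of $(R\oplus\mf a)^\times\to R^\times$. Then $\Aut(E)=Q(\End E)$. The stabilizer of a surjection $\varphi_0\colon E\to M$ is $Q(\mf a)$, where $\mf a=\{u\in\End E:\varphi_0u=0\}$. The formation of both algebras commutes with flat base change. So Quillen's lemma, recalled as Lemma \ref{lem:quillen}, applies to both groups.

\begin{proposition}\label{prop:excision}
Let $s,t\in R$ generate the unit ideal. Then the square
\[
\begin{CD}
\Sur(R)@>>>\Sur(R_s)\\
@VVV @VVV\\
\Sur(R_t)@>>>\Sur(R_{st})
\end{CD}
\]
is both strictly cartesian and homotopy cartesian.
\end{proposition}

\begin{proof}
We begin with the strict statement. Compatible $n$-simplices over $R_s$ and $R_t$ glue to a unique surjection $\varphi\colon E[\Delta^n]\to M[\Delta^n]$, and we must show that $\varphi$ is extended. Fix a vertex $v$ and put $\varphi_0=\varphi(v)$. Write $\varphi=\varphi_0a$ over $R_s$ and $\varphi=\varphi_0b$ over $R_t$, with $a(v)=1$ and $b(v)=1$. Over $R_{st}$, the element $ab^{-1}$ stabilizes $\varphi_0$ and is trivial at $v$. By Lemma \ref{lem:quillen} we have $ab^{-1}=h^{-1}h'$, where $h$ and $h'$ stabilize $\varphi_0$ and are defined over $R_s[\Delta^n]$ and $R_t[\Delta^n]$ respectively. Then $ha$ and $h'b$ glue to an automorphism $g$ of $E[\Delta^n]$ with $\varphi=\varphi_0g$.

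Next let $Z\subset G(R_{st})$ be the image of the map
\[
\beta\colon G(R_s)\times G(R_t)\to G(R_{st}),\qquad(a,b)\mapsto a^{-1}b .
\]
We claim that $Z$ is a union of connected components. It suffices to show that a simplex $g$ of $G(R_{st})$ lies in $Z$ as soon as one of its vertices does. Suppose that $g(v)=a_0^{-1}b_0$. Then $a_0gb_0^{-1}$ is trivial at $v$, so it equals $a^{-1}b$ for some $a,b$ by Lemma \ref{lem:quillen}. Hence $g=(aa_0)^{-1}(bb_0)$, as claimed.

Now put $S=\Sur(R_{st})$ and
\[
W=\{(\varphi,\psi,g)\in\Sur(R_s)\times\Sur(R_t)\times G(R_{st}):\varphi g=\psi\text{ in }S\},
\]
and consider the diagram
\[
\begin{CD}
\Sur(R)@>>>W@>>>\Sur(R_s)\times\Sur(R_t)\\
@VVV @VVV @VVV\\
S@>{\varphi\mapsto(\varphi,1)}>>S\times G(R_{st})@>{\alpha}>>S\times S.
\end{CD}
\]
The right square is strictly cartesian and $\alpha$ is a Kan fibration, so this square is homotopy cartesian.

By the first paragraph, the strict fiber of the projection $W\to G(R_{st})$ over $1$ is $\Sur(R)$. The base change of this projection along $\beta$ is isomorphic to
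\[
G(R_s)\times G(R_t)\times\Sur(R)\to G(R_s)\times G(R_t),
\]
by the map sending $(a,b,\varphi,\psi)$ to $(a,b,(\varphi a^{-1},\psi b^{-1}))$. By \ref{pg:fib}, the projection is therefore a Kan fibration over $Z$. As $Z$ is a union of components containing $1$, it follows that $\Sur(R)$ is the homotopy fiber of $W\to G(R_{st})$ over $1$. Since $S$ is the homotopy fiber of $S\times G(R_{st})\to G(R_{st})$, the left square is homotopy cartesian.

Thus the outer rectangle is homotopy cartesian. Its lower edge is the diagonal of $S$, so this is the assertion to be proved.
\end{proof}

\begin{pg}\label{pg:site}
Let $Y$ be a scheme, let $\mc E$ be a vector bundle on $Y$, and let $\mc M$ be a quasi-coherent module of finite type. Let $\mc C$ be the category of affine schemes over $Y$. To make it essentially small we bound the cardinalities of the rings, using an infinite bound large enough for the affine opens of $Y$ and for any other ring under discussion. Pulling back $\mc E$ and $\mc M$ defines a simplicial presheaf $\Sur$ on $\mc C$.
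\end{pg}

\begin{corollary}\label{cor:sheaf}
The presheaf $\Sur$ is a Zariski sheaf of spaces on $\mc C$.
\end{corollary}

\begin{proof}
The squares attached to covers $\Spec R=D(s)\cup D(t)$ are cartesian, consist of monomorphisms, and are stable under base change. By Voevodsky's criterion \cite[Theorem 3.2.5]{AHW}, a presheaf of spaces that sends the empty scheme to a point and these squares to homotopy cartesian squares is a sheaf for the topology they generate. That topology is the Zariski topology. Indeed, if $s_1+\dots+s_n=1$, then $D(s_n)$ and $D(1-s_n)$ form a cover of the above kind, the elements $s_1,\dots,s_{n-1}$ generate the unit ideal on $D(1-s_n)$, and one concludes by induction on $n$.
\end{proof}

\begin{definition}\label{def:global}
For an open subset $U\subset Y$, let $h_U$ be the presheaf on $\mc C$ whose value is a point on schemes mapping into $U$ and is empty otherwise. We put $\Sur(U)=\Map(h_U,\Sur)$, the derived mapping space of presheaves.
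\end{definition}

\begin{pg}\label{pg:global}
If $U=\Spec R$ is affine, then $h_U$ is representable and $\Sur(U)\simeq\Sur(R)$. For any opens $U$ and $V$, the union $h_U\cup h_V$ is the homotopy pushout of $h_U$ and $h_V$ along $h_{U\cap V}$, and its inclusion in $h_{U\cup V}$ becomes an isomorphism after Zariski sheafification. Corollary \ref{cor:sheaf} therefore gives
\[
\Sur(U\cup V)\simeq\Sur(U)\times_{\Sur(U\cap V)}\Sur(V).
\]
A morphism $f\colon\Spec R\to Y$ induces a map $\Sur(Y)\to\Sur(R)$. A surjection $\varphi\colon\mc E\to\mc M$ on $Y$ defines a point of $\Sur(Y)$, whose image in $\Sur(R)$ is $f^*\varphi$.
\end{pg}

\section{Connectivity}\label{sec:conn}

\subsection{Spheres and stable range}

We return to a ring $R$, a finitely generated projective module $E$, and a finitely generated module $M$.

\begin{definition}
Let $\Aut^0(E)$ be the group of automorphisms of the form $g(1)$, where $g(T)$ is an automorphism of $E[T]$ with $g(0)=1$. It contains $1+u$ whenever $u^2=0$. In particular, if $E$ is free, it contains the elementary matrices.
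\end{definition}

\begin{lemma}\label{lem:criterion}
Suppose that there is a surjection $\varphi_0\colon E\to M$, and that for $0\le i<n$ the group $\Aut^0(E[\partial\Delta^{i+1}])$ acts transitively on the set of surjections $E[\partial\Delta^{i+1}]\to M[\partial\Delta^{i+1}]$. Then $\Sur(R)$ is $n$-connective.
\end{lemma}

\begin{proof}
Since $\Sur(R)$ is a nonempty Kan complex, it suffices to fill every map $\partial\Delta^{i+1}\to\Sur(R)$ with $0\le i<n$. By Lemma \ref{lem:boundary} applied to $\Hom(E,M)$, such a map comes from a homomorphism $\varphi\colon E[\partial\Delta^{i+1}]\to M[\partial\Delta^{i+1}]$. The cokernel of $\varphi$ is finitely generated and vanishes on every face, so it is zero. By hypothesis, $\varphi=\varphi_0\circ g(1)$ for an automorphism $g(T)$ of $E[\partial\Delta^{i+1}][T]$ with $g(0)=1$.

This automorphism defines a simplicial map $\partial\Delta^{i+1}\times\Delta^1\to G(R)$. Its value on a $k$-simplex $(\sigma,\tau)$ is obtained by restricting $g$ along $\sigma$ and substituting $T=\sum_{\tau(j)=1}t_j$. So the map $g(1)\colon\partial\Delta^{i+1}\to G(R)$ is homotopic to a constant map. As $G(R)$ is a Kan complex, $g(1)$ extends to an $(i+1)$-simplex $\tilde g$, and $\varphi_0\tilde g$ is the required filling.
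\end{proof}

The next lemma is the argument of Forster and Swan \cite{Forster,Swan}, arranged so as to give uniqueness as well as existence.

\begin{lemma}\label{lem:forster}
Let $B$ be a Noetherian ring of finite dimension, let $M$ be a finitely generated $B$-module, and put $b=b(M)$.
\begin{enumerate}
\item[(a)] If $N\ge b$, every generating $N$-tuple of $M$ can be changed by elementary operations so that its first $b$ entries generate $M$.
\item[(b)] If $N>b$, any two generating $N$-tuples are related by elementary operations.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $b$. If $b=0$, then $M=0$ and there is nothing to prove. Otherwise, let $\Sigma$ be the set of primes $\mf p\in\Supp M$ with $\mu_{\mf p}(M)+\dim B/\mf p=b$. Each such $\mf p$ is a generic point of the closed set $\{\mf q:\mu_{\mf q}(M)\ge\mu_{\mf p}(M)\}$, so $\Sigma$ is finite. Call $z\in M$ \emph{good} if it is nonzero in $M\otimes\kappa(\mf p)$ for every $\mf p\in\Sigma$. If $z$ is good, then $b(M/Bz)\le b-1$.

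Let $(x_1,\dots,x_N)$ generate $M$. Number the primes of $\Sigma$ so that $\mf p_j\not\subset\mf p_k$ for $j<k$. Suppose that $x_1$ is nonzero at $\mf p_1,\dots,\mf p_{k-1}$ and zero at $\mf p_k$. Choose $x_j$ nonzero at $\mf p_k$, and $\lambda\in\mf p_1\cap\dots\cap\mf p_{k-1}$ outside $\mf p_k$. Then $x_1+\lambda x_j$ is nonzero at $\mf p_1,\dots,\mf p_k$. In this way we can make $x_1$ good. The induction hypothesis, applied to $(x_2,\dots,x_N)$ in $M/Bx_1$, proves (a).

For (b), fix a good element $z$. By (a) we may assume that the first $N-1$ entries of each tuple generate $M$, and we can then change both last entries to $z$. Since $N-1>b(M/Bz)$, induction allows us to make the first $N-1$ entries agree modulo $Bz$. Adding multiples of the last entry makes them equal.
\end{proof}

\begin{proposition}\label{prop:local1}
Let $R$ be a Noetherian ring of finite dimension, let $E=R^N$, and let $n\ge0$. If $N\ge b(M)+n$, then $\Sur(R)$ is $n$-connective.
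\end{proposition}

\begin{proof}
A surjection exists by Lemma \ref{lem:forster}(a). Let $B=R[\partial\Delta^{i+1}]$ with $0\le i<n$, and let $\mf q$ be a prime of $B$ lying over $\mf p\subset R$. Then $\mu_{\mf q}(M_B)=\mu_{\mf p}(M)$ and $\dim B/\mf q\le\dim R/\mf p+i$. Hence $b(M_B)\le b(M)+i<N$, and we apply Lemma \ref{lem:forster}(b) and Lemma \ref{lem:criterion}.
\end{proof}

\subsection{Laurent polynomial rings}

By a Laurent polynomial ring over $B$ we mean a ring of the form $B[T_1,\dots,T_m,U_1^{\pm1},\dots,U_l^{\pm1}]$. An element of a module is \emph{unimodular} if some linear form takes the value $1$ on it. We use the following known results.

\begin{theorem}\label{thm:known}
Let $B$ be a Noetherian ring of finite dimension, let $C$ be a Laurent polynomial ring over $B$, and let $P$ be a finitely generated projective $C$-module of constant rank.
\begin{enumerate}
\item[(a)] \textup{(Bhatwadekar--Lindel--Rao \cite[Theorem 4.1]{BLR})} If $\rk P>\dim B$, then $P$ has a unimodular element.
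\item[(b)] \textup{(Lindel \cite[Theorem 2.6]{Lindel})} If $\rk P\ge\max(2,\dim B+1)$, then the group generated by the automorphisms $1+u$ of $C\oplus P$, with $u\in\Hom(C,P)$ or $u\in\Hom(P,C)$, acts transitively on the unimodular elements of $C\oplus P$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:local2}
Let $A$ be a Noetherian ring of finite dimension, let $R$ be a Laurent polynomial ring over $A$, and let $n\ge0$. Let $E$ be projective of rank $N$ and let $M=R^w$. If
\[
N-w\ge\max(2,\dim A+n),
\]
then $\Sur(R)$ is $n$-connective.
\end{proposition}

\begin{proof}
Applying Theorem \ref{thm:known}(a) $w$ times gives a surjection. For $0\le i<n$, the ring $C=R[\partial\Delta^{i+1}]$ is a Laurent polynomial ring over $B=A[\partial\Delta^{i+1}]$, and $\dim B+1\le\dim A+n$. By Lemma \ref{lem:criterion}, it is enough to prove the following. If $F$ is a projective $C$-module with $\rk F-w\ge\max(2,\dim B+1)$, then any two surjections $\varphi,\psi\colon F\to C^w$ differ by an element of $\Aut^0(F)$.

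We argue by induction on $w$, the case $w=0$ being trivial. The first components $\varphi_1$ and $\psi_1$ are unimodular elements of $F^\vee$. Write $F^\vee=C\varphi_1\oplus P$. The transposes of the generators in Theorem \ref{thm:known}(b) lie in $\Aut^0(F)$, so we may assume that $\varphi_1=\psi_1$. Put $F_1=\ker\varphi_1$ and choose $e\in F$ with $\varphi_1(e)=1$, so that $F=Ce\oplus F_1$. Both $\varphi$ and $\psi$ map $F_1$ onto $0\oplus C^{w-1}$. Using the induction hypothesis, and extending automorphisms of $F_1$ by the identity on $Ce$, we may assume that $\varphi=\psi$ on $F_1$. Finally, $\psi(e)-\varphi(e)=\varphi(e')$ for some $e'\in F_1$. The endomorphism $u(z)=\varphi_1(z)e'$ has square zero, and $\psi=\varphi\circ(1+u)$.
\end{proof}

\subsection{From stalks to global sections}

A presheaf of spaces $\mc F$ on a topological space is \emph{Mayer--Vietoris} if $\mc F(\emptyset)$ is contractible and $\mc F(U\cup V)\simeq\mc F(U)\times_{\mc F(U\cap V)}\mc F(V)$ for all opens $U$ and $V$. The following is the form of Principle \ref{principle} that we need; compare \cite[\S3]{CM}. We include the proof, which is short in the Noetherian case.

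\begin{proposition}\label{prop:global}
Let $X$ be a Noetherian scheme of finite dimension, let $\mc F$ be a Mayer--Vietoris presheaf of spaces on $X$, and let $n\ge0$. If $\mc F_x$ is $(n+\dim\overline{\{x\}})$-connective for every $x\in X$, then $\mc F(X)$ is $n$-connective.
\end{proposition}

\begin{proof}
We use induction on $\dim X$, starting with the empty scheme, and for given $X$ we use induction on $n$. We will use that filtered colimits of spaces commute with finite limits.

Let $n=0$. Choose an open set $U$ that is maximal with $\mc F(U)\neq\emptyset$, and a point $a\in\mc F(U)$. Suppose that $U\ne X$, and let $x$ be a generic point of $X\setminus U$. The punctured spectrum $X'=\Spec\mc O_{X,x}\setminus\{x\}$ is a subspace of $U$, and $\dim X'<\dim X$. For $W'\subset X'$ open, put
\[
\mc F'(W')=\colim_{O\supset W'}\mc F(O),
\]
where $O$ runs over the open subsets of $X$ containing $W'$. The presheaves $\mc F'$ and $\mc F$ have the same stalks at points of $X'$.

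For $W\subset X$ open, we claim that
\begin{equation}\label{eq:cofinal}
\mc F'(W\cap X')\simeq\colim_{V\ni x}\mc F(W\cap U\cap V),
\end{equation}
where $V$ runs over the open neighborhoods of $x$. Indeed, let $O$ be an open set containing $W\cap X'$. None of the finitely many generic points of $(W\cap U)\setminus O$ specializes to $x$, so this set misses some neighborhood $V$ of $x$. Hence the sets $W\cap U\cap V$ are cofinal, which proves \eqref{eq:cofinal}. It follows that $\mc F'$ is Mayer--Vietoris.

For $y\in X'$, the closure of $y$ in $X'$ has dimension at most $\dim\overline{\{y\}}-1$, since any chain of specializations in $X'$ can be extended by $x$. The induction hypothesis for $X'$, with $n=1$, shows that $\mc F'(X')$ is connected. Since $\mc F_x$ is nonempty, there is a point $a'\in\mc F(V)$ for some neighborhood $V$ of $x$. By \eqref{eq:cofinal}, after shrinking $V$ the points $a$ and $a'$ lie in the same component of $\mc F(U\cap V)$. Then $\mc F(U\cup V)$ is nonempty, which contradicts the choice of $U$.

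Now let $n>0$. We have just shown that $\mc F(X)$ is nonempty. Given $a,a'\in\mc F(X)$, the spaces of paths from $a|_U$ to $a'|_U$ in $\mc F(U)$ form a Mayer--Vietoris presheaf whose stalk at $x$ is $(n-1+\dim\overline{\{x\}})$-connective. Its space of global sections is $(n-1)$-connective by induction, as required.
\end{proof}

\section{Pulling back to affine schemes}\label{sec:main}

\subsection{Proof of the main theorems}

\begin{theorem}\label{thm:conn}
Let $X$ be a Noetherian scheme of dimension at most $d$, and let $n\ge0$. Suppose that we are in one of the following situations.
\begin{enumerate}
\item[(A)] We have $Y=X$, the module $\mc M$ is coherent, and $\mc E$ is a vector bundle of rank at least $b(\mc M)+n$.
\item[(B)] We have a Laurent fibration $\pi\colon Y\to X$, a vector bundle $\mc E$ on $Y$, and $\mc M=\pi^*\mc W$ for a vector bundle $\mc W$ on $X$, with $\rk\mc E-\rk\mc M\ge\max(2,d+n)$ at every point.
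\end{enumerate}
Then $\Sur(Y)$ is $n$-connective. In particular, for every morphism $f\colon\Spec R\to Y$ there is a surjection $f^*\mc E\to f^*\mc M$. If $n\ge1$, then the pullbacks along $f$ of any two surjections $\mc E\to\mc M$ differ by an automorphism of $f^*\mc E$.
\end{theorem}

\begin{proof}
In case (A), let $\pi$ be the identity. By \ref{pg:global}, the presheaf $\mc F(U)=\Sur(\pi^{-1}U)$ on $X$ is Mayer--Vietoris. The morphism $\pi$ is affine, so \ref{pg:basic} gives $\mc F_x\simeq\Sur(R_x)$, where $\Spec R_x=Y\times_X\Spec\mc O_{X,x}$. Put $n_x=n+\dim\overline{\{x\}}$. By Proposition \ref{prop:global}, it suffices to show that $\Sur(R_x)$ is $n_x$-connective.

Consider case (A). If $\mc M_x=0$, then $\Sur(R_x)$ is a point. Otherwise, let $\mf p$ be a prime of $R_x=\mc O_{X,x}$ in the support of $\mc M_x$, corresponding to a point $y\in X$. Concatenating chains of specializations gives
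\[
\dim R_x/\mf p+\dim\overline{\{x\}}\le\dim\overline{\{y\}} .
\]
Hence $b(\mc M_x)+n_x\le b(\mc M)+n\le\rk\mc E$. As $\mc E_x$ is free, Proposition \ref{prop:local1} applies.

In case (B), the ring $R_x$ is a Laurent polynomial ring over $\mc O_{X,x}$. Its spectrum is connected, so $\mc E$ has constant rank on it, and $\mc M$ is free on it. Since $\dim\mc O_{X,x}+n_x\le d+n$, Proposition \ref{prop:local2} applies.

For the remaining assertions, use the map $\Sur(Y)\to\Sur(R)$ of \ref{pg:global}. Its source is nonempty, so its target has a vertex. If $n\ge1$, the source is connected. The pullbacks of two surjections then lie in the same component of $\Sur(R)$, and we apply Lemma \ref{lem:kan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laurent}]
For (i), we have $\rk\mc E-1\ge\max(2,d)$. Theorem \ref{thm:conn}(B) with $\mc M=\mc O_Y$ gives a surjection $f^*\mc E\to R$, which splits.

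For (ii), if the rank is one we take determinants. Otherwise $\rk\mc E\ge\max(2,d+1)$. The given isomorphism provides two surjections $\mc E\oplus\pi^*\mc W\to\pi^*\mc W$, with kernels isomorphic to $\mc E$ and $\mc E'$. They are split, so their kernels commute with pullback. By Theorem \ref{thm:conn}(B), their pullbacks along $f$ differ by an automorphism of the source, and hence have isomorphic kernels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $b(\mc O_X)=d+1$, part (i) is Theorem \ref{thm:conn}(A) with $\mc M=\mc O_X$. Part (iii) is Theorem \ref{thm:conn}(A) with $\mc E$ free of rank $b(\mc M)$.

For (ii), the equality in $K_0(X)$ means that there are finitely many exact sequences of vector bundles
\[
0\to\mc A_i\to\mc B_i\to\mc C_i\to0,\qquad 0\to\mc A'_j\to\mc B'_j\to\mc C'_j\to0
\]
and an isomorphism
\[
\mc E\oplus\bigoplus_i(\mc A_i\oplus\mc C_i)\oplus\bigoplus_j\mc B'_j\;\simeq\;\mc E'\oplus\bigoplus_i\mc B_i\oplus\bigoplus_j(\mc A'_j\oplus\mc C'_j).
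\]
Let $\pi\colon Y\to X$ be the scheme that parametrizes a splitting of each of these sequences. It is a torsor under a vector bundle, hence a Laurent fibration. With $\mc W=\bigoplus_i\mc B_i\oplus\bigoplus_j\mc B'_j$, we have
\[
\pi^*\mc E\oplus\pi^*\mc W\simeq\pi^*\mc E'\oplus\pi^*\mc W .
\]
Exact sequences of projective $R$-modules split, so $f$ lifts to a morphism $\Spec R\to Y$. Now apply Theorem \ref{thm:laurent}(ii).
\end{proof}

\subsection{Applications}

A finitely generated projective module $P$ is \emph{cancellative} if $P\oplus Q\simeq P'\oplus Q$, with $Q$ finitely generated projective, implies $P\simeq P'$. It is enough to test this with $Q$ free.

\begin{corollary}\label{cor:rings}
Let $A$ be a Noetherian ring of finite dimension, and let $R$ and $d$ be as in one of the following cases.
\begin{enumerate}
\item $\Spec R$ is a torsor under a vector bundle over a Noetherian scheme of dimension $d$.
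\item $R=A[y_1,\dots,y_m]/(\sum a_iy_i-1)$ with $a_1,\dots,a_m\in A$, and $d=\dim A$.
\item $R=A[x_1,\dots,x_m,y_1,\dots,y_m]/(\sum x_iy_i-1)$, and $d=\dim A+m-1$.
\item $\Spec R$ is the $A$-scheme of idempotent $m\times m$ matrices of rank $r$, and $d=\dim A+r(m-r)$.
\item $\Spec R=\GL_{m,A}$, and $d=\dim A+\binom m2$.
\end{enumerate}
Then every projective $R$-module of finite rank $n>d$ is cancellative. If moreover $n\ge3$, it has a direct summand isomorphic to $R$.
\end{corollary}

\begin{proof}
In each case $\Spec R$ is a Laurent fibration over a Noetherian scheme of dimension at most $d$, and we apply Theorem \ref{thm:laurent} with $f$ the identity. This is clear in (1). In (2) the base is $\bigcup D(a_i)\subset\Spec A$; over $D(a_i)$ we can eliminate $y_i$. In (3) the map is $[x_1:\dots:x_m]$ to $\PP^{m-1}_A$; over the $i$th standard chart, the fiber coordinates are the unit $x_i$ and the $y_j$ with $j\ne i$. In (4), sending an idempotent to its image gives a torsor under a vector bundle over the Grassmannian. In (5), the map to the flag scheme is a Zariski locally trivial torsor under the group of upper triangular matrices.
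\end{proof}

\begin{remark}
The affine schemes in (1) are the Jouanolou devices. They exist over every scheme with an ample family of line bundles \cite[\S4]{Weibel}, and their dimension may be far larger than $d$. In (3), (4) and (5), the Krull dimension of $R$ exceeds $\dim A$ by $2m-1$, $2r(m-r)$ and $m^2$ respectively.
\end{remark}

\begin{corollary}
Let $X$ be a Noetherian scheme of finite dimension $d$, and let $Z\subset X$ be a closed subscheme that is locally defined by a regular sequence. For every morphism $f\colon\Spec R\to X$, the ideal of $f^{-1}(Z)$ is generated by $d+1$ elements.
\end{corollary}

\begin{proof}
Let $\mc I$ be the ideal sheaf of $Z$. We have $\mu_x(\mc I)=1$ for $x\notin Z$, and $\mu_x(\mc I)\le\dim\mc O_{X,x}$ for $x\in Z$. So $b(\mc I)\le d+1$. The ideal in question is a quotient of $f^*\mc I$.
\end{proof}

\begin{corollary}
Let $(A,\mf m)$ be a Noetherian local ring of dimension $e\ge1$. Let $M$ be a finitely generated $A$-module that is locally free of rank $n\ge1$ on the punctured spectrum, and let $R$ be an $A$-algebra with $\mf mR=R$. Then $M\otimes_AR$ is generated by $n+e-1$ elements. If $n\ge e$, it has a direct summand isomorphic to $R$. If $n\ge e$ and $A$ is regular, it is free.
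\end{corollary}

\begin{proof}
The morphism $\Spec R\to\Spec A$ factors through the punctured spectrum $X$, which has dimension $e-1$. If $A$ is regular, a finite free resolution of $M$ shows that its class in $K_0(X)$ is $n[\mc O_X]$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{example}\label{ex:sharp}
The bounds in Theorem \ref{thm:main} cannot be lowered. Let $X$ be an integral projective scheme of dimension $d\ge1$ over a field, let $\mc L$ be ample, and let $f\colon J\to X$ be a Jouanolou device of relative dimension $r$. Then $J$ is the complement of a relative hyperplane in a projective bundle. The localization sequence and the projective bundle formula \cite[Proposition 1.8, Theorem 3.3]{Fulton} show that $f^*\colon\CH_0(X)\to\CH_r(J)$ is an isomorphism. Hence $c_1(f^*\mc L)^d\cap[J]\ne0$. So the rank $d$ module $f^*\mc L^{\oplus d}$ has no unimodular element. Equivalently, $f^*\mc L$ is not generated by $d=b(\mc L)-1$ elements. For part (ii), the tangent module of the real algebraic $2$-sphere is stably free of rank $d=2$ and is not free.
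\end{example}

\begin{question}
Does Theorem \ref{thm:main} hold when $X$ is a Noetherian algebraic space? The proof above uses only Zariski descent, and it would need a version of Proposition \ref{prop:excision} for Nisnevich squares.
\end{question}

\appendix
\section{Two lemmas on polynomials}

\subsection{Quillen's lemma}

The following is the splitting lemma of \cite{Quillen}, in several variables.

\begin{lemma}\label{lem:quillen}
Let $\mf a$ be an associative $R$-algebra, possibly without unit, let $s,t\in R$ generate the unit ideal, and let $T=(T_1,\dots,T_n)$. If $g\in Q(\mf a_{st}[T])$ and $g(0)=1$, then $g=ab$, where $a$ comes from $Q(\mf a_s[T])$ and $b$ comes from $Q(\mf a_t[T])$.
\end{lemma}

\begin{proof}
Introduce variables $u$ and $v$, and put $h(u,v,T)=g((u+v)T)\,g(uT)^{-1}$. Both $h$ and $h^{-1}$ lie in $1+v\,\mf a_{st}[u,v,T]$. For large $k$, the substitution $v\mapsto t^kv$ turns them into elements that lift to $1+v\,\mf a_s[u,v,T]$. The two products of the lifts differ from $1$ by multiples of $v$ that are killed by a power of $t$. After increasing $k$, the lifts are therefore mutually inverse. So $h(u,t^kv,T)$ comes from $Q(\mf a_s[u,v,T])$ for all large $k$. Likewise, $h(u,s^kv,T)$ comes from $Q(\mf a_t[u,v,T])$. Write $1=\lambda s^k+\mu t^k$. Then
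\[
g(T)=h(\lambda s^k,t^k\mu,T)\cdot h(0,s^k\lambda,T).\qedhere
\]
\end{proof}

\subsection{The boundary of a simplex}

\begin{lemma}\label{lem:boundary}
Let $L$ be an $R$-module and let $n\ge1$. Restriction to the faces identifies $L[\partial\Delta^n]$ with the set of simplicial maps $\partial\Delta^n\to L[\Delta^\bullet]$.
\end{lemma}

\begin{proof}
Put $P=L[t_0,\dots,t_n]$. The complex
\[
0\to P/t_0\cdots t_nP\to\bigoplus_iP/t_iP\to\bigoplus_{i<j}P/(t_i,t_j)P\to\dots\to L\to0
\]
is exact. Indeed, its part corresponding to a monomial is zero if all the variables occur in that monomial, and otherwise it is the augmented cochain complex of the simplex on the variables that do not occur. Multiplication by $1-\sum t_i$ is injective on every term, as one sees by looking at the part of lowest degree. So the complex stays exact modulo this element. Its first three terms then identify $L[\partial\Delta^n]$ with the compatible families of elements on the faces.
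\end{proof}

\end{document}
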